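\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{\sc Proposition}[section]
\newtheorem{theorem}[proposition]{\sc Theorem}
\newtheorem{lemma}[proposition]{\sc Lemma}
\newtheorem{corollary}[proposition]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\sc Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\rp}{\mathbb{RP}}
\newcommand{\ot}{\otimes}
\newcommand{\pp}{\mathfrak p}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lead}{le}

\begin{document}

\title[Cleft and trivial quantum principal bundles]{Cleft and trivial quantum principal bundles over quantum real projective spaces}
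\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum sphere $S^m_q$, viewed as a double cover of the quantum real projective space, is prolonged to an arbitrary structure Hopf algebra $H$. The prolongation is shown to be cleft if and only if $2^{\lfloor m/2\rfloor}$ divides the dimension of the odd part of every simple $H$-comodule. Triviality is much more restrictive. For $m\geq 2$ no prolongation to a classical group is trivial, and for $m\geq 4$ no prolongation to the standard deformation of a compact connected Lie group is trivial. For these deformations, all prolongations that can be trivialised by a $*$-algebra map are listed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A principal bundle may become trivial when its structure group is enlarged. For the double cover $S^m\to\rp^m$ and a group $G\supseteq\Z_2$, this happens exactly when there is an equivariant map $S^m\to G$. For unitary groups the answer involves the complex Radon--Hurwitz numbers; cf.\ \cite{ALP}. In noncommutative geometry the question splits in two, since a principal comodule algebra can be \emph{cleft} (a crossed product) without being \emph{trivial} (a smash product).

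Brzezi\'nski and Zieli\'nski \cite{BZ} reduced the cleftness of a prolongation to the existence of a certain convolution invertible map, and applied this to the quantum spheres $S^m_q$, $m\geq2$. They proved that the prolongations to $U(1)$ are not cleft and that the prolongations to $SU_q(2)$ are trivial for $m=2,3$. The rest of the $SU_q(2)$-hierarchy was left undecided. Yamashita's Borsuk--Ulam theorem \cite{Yam} implies that its members with $m\geq4$ cannot be trivialised by a $*$-algebra map, but it does not address cleftness. Prolongations of Heegaard spheres to $U(1)$ were treated in \cite{HRZ}.

We decide cleftness for all $m\geq2$ and all structure Hopf algebras $H$. By Theorem~\ref{thm.cleft}, the prolongation of $S^m_q$ is cleft if and only if
\[
2^{\lfloor m/2\rfloor}\ \text{ divides }\ \dim V_-\quad\text{for every simple $H$-comodule $V$},
\]
where $V_-$ is the odd part of $V$. In particular the $SU_q(2)$-bundles are cleft only for $m=2,3$.

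We then turn to triviality. Let $G_r$, $0<r<1$, be the standard deformation of any compact connected Lie group, and embed $\Z_2$ through an element $t$ of the maximal torus. By Theorem~\ref{thm.triv}, the prolongation can be trivial only if
\[
m\leq 3,\qquad t=\alpha_i^\vee(-1),\qquad r_i=q^l
\]
for some simple root $\alpha_i$ and integer $l\geq1$, where $r_i$ is the parameter of the corresponding quantum $SU(2)$. It can be trivialised by a $*$-algebra map if and only if this holds with $l$ odd. For $r=q$ and simply laced $G$, it follows that the only trivial bundles are the two found in \cite{BZ} and their further prolongations along simple roots. For every $m\geq2$ we obtain bundles that are cleft but not trivial.

Sections~\ref{sec.pro} and \ref{sec.sph} are preparatory. Their main point is the order of the tautological line module over $\rp^m_q$ in $K$-theory. The $K$-groups of the associated $C^*$-algebras are due to Hong and Szyma\'nski \cite{HS}, and for odd $m$ this order can be read off from the Gysin sequence of \cite{ABL}. We give a short direct proof for all $m$. Section~\ref{sec.cleft} deals with cleftness, using associated modules as an obstruction in the manner of \cite{HM}. Section~\ref{sec.triv} deals with triviality, first for classical groups, then for quantum $SU(2)$, and finally for $G_r$, where the main tool is the description of prime ideals by Joseph \cite{Jos} and Hodges, Levasseur and Toro \cite{HLT}. What remains open is stated in Remark~\ref{rem.open}.

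\subsection*{Notation}
We work over $\C$, with unital algebras and unital algebra maps, and fix $0<q<1$. The structure maps of a Hopf algebra are $\Delta$, $\varepsilon$, $S$, and $\Delta(h)=h_{(1)}\ot h_{(2)}$. The Gelfand--Kirillov dimension is denoted by $\GK$, and $\N=\{0,1,\ldots\}$.

\section{Prolongations of graded algebras}\label{sec.pro}

Let $u$ be the non-trivial grouplike element of $\cO(\Z_2)$. A right $\cO(\Z_2)$-comodule algebra is the same as a $\Z_2$-graded algebra $A=A_0\oplus A_1$, and colinear maps are graded maps. A Hopf algebra map $\pi:H\to\cO(\Z_2)$ grades every right $H$-comodule, in particular $H$ itself. The \emph{prolongation} of $A$ along $\pi$ is the cotensor product $A\square_{\cO(\Z_2)}H\subseteq A\ot H$ with the coaction $\id\ot\Delta$.

The prolongation is \emph{cleft} if there is a unital, convolution invertible, $H$-colinear map $j:H\to A\square_{\cO(\Z_2)}H$. It is \emph{trivial} if $j$ can be chosen to be an algebra map. For $*$-algebras, we call it \emph{$*$-trivial} if $j$ can be chosen to be a $*$-algebra map.

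\begin{lemma}\label{lem.crit}
The prolongation is cleft if and only if there is a unital, convolution invertible, graded map $f:H\to A$. It is trivial (respectively $*$-trivial) if and only if there is a graded algebra map (respectively $*$-algebra map) $f:H\to A$.
\end{lemma}

\begin{proof}
The first assertion is \cite[Proposition~4.1]{BZ}. The correspondence is $f=(\id\ot\varepsilon)\circ j$, $j=(f\ot\id)\circ\Delta$, and both formulae preserve algebra maps and $*$-maps.
\end{proof}

Recall that an algebra $R$ graded by an abelian group is \emph{strongly graded} if $1\in R_{-\mu}R_\mu$ for all $\mu$. In this case each $R_\mu$ is finitely generated and projective over $R_0$ on both sides, and multiplication gives $R\ot_{R_0}R_\mu\simeq R$. A graded algebra map $R\to R'$ induces $R'_0\ot_{R_0}R_\mu\simeq R'_\mu$.

If $\pi$ is onto, then $H$ is strongly graded. Indeed, choose an odd $h$ with $\pi(h)=u$ and take the even part of $1=S(h_{(1)})h_{(2)}\in HH_1$.

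\section{Quantum spheres and invertible matrices}\label{sec.sph}

We use the presentation of \cite{BZ}. The $*$-algebra $\cO(S^{2n+1}_q)$ has generators $z_0,\ldots,z_n$. With $c_i=\sum_{j\geq i}z_jz_j^*$ and $c_{n+1}=0$, its relations are
\begin{gather*}
z_iz_j=qz_jz_i\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\neq j),\\
z_i^*z_i=c_i-q^{-2}c_{i+1},\qquad c_0=1.
\end{gather*}
They imply $z_ic_j=q^2c_jz_i$ for $i<j$ and $z_ic_j=c_jz_i$ for $i\geq j$. Imposing $z_n^*=z_n$ gives $\cO(S^{2n}_q)$, and imposing $z_n=z_n^*=0$ gives $\cO(S^{2n-1}_q)$. All generators are declared odd. The resulting gradings are strong, their even parts are the algebras $\cO(\rp^m_q)$, and the quotient maps $\cO(S^{m+1}_q)\to\cO(S^m_q)$ are graded $*$-algebra maps.

\begin{lemma}\label{lem.domain}
For $n\geq1$, the algebra $\cO(S^{2n}_q)$ is a domain of Gelfand--Kirillov dimension at most $2n$, with basis
\begin{equation}\label{basis}
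z_0^{k_0}\cdots z_{n-1}^{k_{n-1}}\,c_1^{l_1}\cdots c_{n-1}^{l_{n-1}}\,z_n^{l_n},\qquad k_i\in\Z,\ l_i\in\N,
\end{equation}
where a negative power of $z_i$ stands for a power of $z_i^*$.
\end{lemma}

\begin{proof}
The relations show that these monomials span. Take the quantum torus on $2n$ invertible generators $x_0,\ldots,x_{n-1},c_1,\ldots,c_{n-1},z_n$, in which $x_i$ obeys the commutation rules of $z_i$, and put $c_0=1$, $c_n=z_n^2$. The assignment $z_i\mapsto x_i$, $z_i^*\mapsto x_i^{-1}(c_i-c_{i+1})$ for $i<n$, and $z_n\mapsto z_n$, respects the relations. It sends the monomials \eqref{basis} to linearly independent elements, so it is an embedding.
\end{proof}

For $n=1$ we write $x=z_0$ and $y=z_1$, so that $xy=qyx$ and $z_0^*=x^{-1}(1-y^2)$. Order the exponents $(i,j)$ of the monomials $x^iy^j$ first by $i+j$ and then by $i$. Let $\lead(g)\in\Z^2$ be the leading exponent of a non-zero $g\in\cO(S^2_q)$. Then $\lead(gh)=\lead(g)+\lead(h)$. The basis elements \eqref{basis} have distinct leading exponents, and it follows that $\lead(g)\geq0$, with equality only for scalars. The parity of a homogeneous $g$ is that of the sum of the coordinates of $\lead(g)$.

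A column of a matrix is called even or odd if all its entries are so.

\begin{proposition}\label{prop.mat}
Let $m\geq2$, $n=\lfloor m/2\rfloor$ and $A=\cO(S^m_q)$. An invertible $N\times N$ matrix over $A$ with $N_-$ odd and $N-N_-$ even columns exists if and only if $2^n$ divides $N_-$.
\end{proposition}

\begin{proof}
For existence we use the recursion of Hawkins and Landi \cite{HL}:
\[
U_n=(z_n),\qquad U_i=\begin{pmatrix}U_{i+1}&z_i\\ z_i^*&-q^{-1}U_{i+1}^*\end{pmatrix}.
\]
Since $z_iU_{i+1}=qU_{i+1}z_i$ and $z_iU^*_{i+1}=qU^*_{i+1}z_i$, descending induction gives $U_iU_i^*=U_i^*U_i=c_i$. Thus $U_0$ is a unitary of size $2^n$ with odd entries. Take a direct sum of copies of $U_0$ and an identity matrix.

Conversely, let $M$ be such a matrix. Passing to a quotient, we may assume that $m=2n$. The algebra $A$ acts by bounded operators on $\ell^2(\N^n)$ (see \cite{HL}) by
\begin{equation}\label{rep}
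z_n|k\rangle=q^{|k|+n}|k\rangle,\qquad
z_i|k\rangle=(1-q^{2k_i})^{1/2}q^{k_0+\cdots+k_{i-1}+i}|k-e_i\rangle\quad(i<n),
\end{equation}
where $k=(k_0,\ldots,k_{n-1})$ and $|k|=\sum k_i$. For $0<\tau\leq1$ put $\gamma_\tau|k\rangle=(-\tau)^{|k|}|k\rangle$, and let $\gamma=\gamma_1$. Conjugation by $\gamma$ implements the $*$-automorphism $\beta$ of $A$ that fixes $z_n$ and changes the signs of the other generators. Define
\[
\varphi(g)=\lim_{\tau\to1^-}\Tr(\gamma_\tau g),\qquad g\in A.
\]
The limit exists: on a monomial \eqref{basis} the trace is a scalar multiple of a product $\prod_{i<n}(1+\tau q^{j_i})^{-1}$ with $j_i\in\N$. In particular $\varphi(1)=2^{-n}$. If $g$ raises $|k|$ by $d$, then $\Tr(\gamma_\tau gh)=(-\tau)^d\Tr(\gamma_\tau hg)$. Therefore
\begin{equation}\label{twist}
\varphi(\beta(g)h)=\varphi(hg)\qquad\text{for all }g,h\in A.
\end{equation}

Let $E$ be the diagonal matrix with $-1$ at the odd columns of $M$ and $1$ at the even ones. Modulo the ideal $z_nA$, the map $\beta$ agrees with the grading automorphism, so $\beta(M)\equiv ME$. Hence $D=\beta(M^{-1})M-E$ has entries in $z_nA$, which acts by trace-class operators. The bounded idempotents
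\[
P=\tfrac12(1+M^{-1}\gamma M),\qquad Q=\tfrac12(1+\gamma E)
\]
thus have trace-class difference $\frac12\gamma D$. By \eqref{twist},
\[
\Tr(P-Q)=\tfrac12\sum_i\varphi(D_{ii})=2^{-n-1}(N-\Tr E)=2^{-n}N_-.
\]
On the other hand $\Tr(P-Q)=\Tr(P-PQP)-\Tr(Q-QPQ)$, as the two sides differ by $\Tr[Q,P-Q]=0$. By the Calder\'on--Fedosov formula, this is the Fredholm index of $Q:\operatorname{ran}P\to\operatorname{ran}Q$. So $2^{-n}N_-$ is an integer.
\end{proof}

\begin{corollary}\label{cor.order}
The algebra $A$ has no odd units, and $[A_1]-[A_0]$ has order $2^n$ in $K_0(A_0)$.
\end{corollary}

\begin{proof}
The first claim is the case $N=N_-=1$. Right multiplication by a matrix as in Proposition~\ref{prop.mat} is an isomorphism of left modules $A_0^N\simeq A_0^{N-N_-}\oplus A_1^{N_-}$. Conversely, applying $A\ot_{A_0}-$ to such an isomorphism produces such a matrix.
\end{proof}

\section{Cleft prolongations of quantum spheres}\label{sec.cleft}

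\begin{theorem}\label{thm.cleft}
Let $H$ be any Hopf algebra, $\pi:H\to\cO(\Z_2)$ a Hopf algebra map and $m\geq2$. Then $\cO(S^m_q)\square_{\cO(\Z_2)}H$ is cleft if and only if $2^{\lfloor m/2\rfloor}$ divides the dimension of the odd part $V_-$ of every simple right $H$-comodule $V$.
\end{theorem}

\begin{proof}
A simple comodule $V$ is finite dimensional. Let $h^V_{ij}$ be its matrix coefficients in a homogeneous basis. Since $\Delta(h^V_{ij})=\sum_kh^V_{ik}\ot h^V_{kj}$, the parity of $h^V_{ij}$ is that of the $j$-th basis vector.

If $f$ is as in the first part of Lemma~\ref{lem.crit}, then $(f(h^V_{ij}))$ is an invertible matrix. It has $\dim V_-$ odd columns and its other columns are even, so Proposition~\ref{prop.mat} gives the divisibility.

Conversely, assume the divisibility. For each isomorphism class of simple comodules, Proposition~\ref{prop.mat} provides an invertible matrix $M^V$ whose columns have the parities of the basis vectors of $V$. For the trivial comodule take $M^V=(1)$. As $\C$ is algebraically closed, the $h^V_{ij}$ form a basis of the coradical of $H$. Put $f(h^V_{ij})=M^V_{ij}$, and let $f$ vanish on a graded complement of the coradical. This map is graded and unital, and its restriction to the coradical is convolution invertible. By Takeuchi's lemma \cite[Lemma~5.2.10]{Mon}, the last property implies that $f$ is convolution invertible.
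\end{proof}

\begin{corollary}\label{cor.cleft}
Let $0<r\leq1$, and embed $\Z_2$ in $SU_r(N)$ through a diagonal matrix $t$ with $N_->0$ entries $-1$. The prolongation of $S^m_q$ is cleft if and only if $2^{\lfloor m/2\rfloor}$ divides $N_-$. In particular, the prolongation to $SU_r(2)$ is cleft if and only if $m\leq3$.
\end{corollary}

\begin{proof}
The condition of the theorem says that $\dim V\equiv\Tr(t|V)$ modulo $2^{\lfloor m/2\rfloor+1}$. Both sides are ring homomorphisms on the representation ring, so it suffices to test the fundamental representations. The odd part of the $k$-th one has dimension $\sum_{j\text{ odd}}\binom{N_-}{j}\binom{N-N_-}{k-j}$, which is $N_-$ for $k=1$. Since $j\binom{N_-}{j}=N_-\binom{N_--1}{j-1}$, any power of $2$ that divides $N_-$ divides all these sums.
\end{proof}

\section{Trivial prolongations of quantum spheres}\label{sec.triv}

\subsection{Prolongations to classical groups}
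The non-triviality of the $U(1)$-bundles in \cite[Proposition~5.1]{BZ} extends to all affine algebraic groups, and further.

\begin{proposition}\label{prop.PI}
If $H$ satisfies a polynomial identity and $\pi$ is onto, then $\cO(S^m_q)\square_{\cO(\Z_2)}H$ is non-trivial for all $m\geq2$.
\end{proposition}

\begin{proof}
Otherwise there is a graded algebra map $H\to\cO(S^2_q)$. Its image contains a finitely generated, strongly graded subalgebra $C$ with a polynomial identity.

Suppose that $g,h\in C$ have linearly independent leading exponents. Their leading monomials generate a quantum plane whose parameter is not a root of unity, and such a plane satisfies no polynomial identity. But it inherits every multilinear identity of $C$, as one sees by substituting products $g^ih^j$ and taking leading terms. So $\lead(C\setminus\{0\})$ lies on a ray and is isomorphic to a submonoid of $\N$. Comparing leading exponents, we find that every non-zero ideal of $C$ has finite codimension.

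The image of $C$ in $\cO(S^1_q)=\C[x^{\pm1}]$ is strongly graded. It thus contains a non-zero odd element and is infinite dimensional. Hence $C$ embeds in $\C[x^{\pm1}]$, and by L\"uroth's theorem its field of fractions is the function field of a projective line. The valuation $-\lead$ defines a point $o$ of this line, which is fixed by the grading involution. Let $o'$ be the other fixed point.

An odd function regular at $o'$ vanishes there. Since $1\in C_1C_1$, some element of $C$ has a pole at $o'$. Therefore a function $h$ with divisor $o-o'$ belongs to the normalisation of $C$. For a non-zero $g$ in the conductor, all $gh^j$ lie in $C$. But $\lead(gh^j)<0$ for large $j$, which is impossible.
\end{proof}

\subsection{Prolongations to quantum $SU(2)$}
For $0<p<1$, the $*$-algebra $\cO(SU_p(2))$ has odd generators $a,b$ and relations
\begin{equation}\label{su2}
\begin{gathered}
ab=pba,\qquad ab^*=pb^*a,\qquad bb^*=b^*b,\\
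aa^*+bb^*=1,\qquad a^*a+p^{-2}bb^*=1.
\end{gathered}
\end{equation}
Its defining corepresentation is the unitary matrix
\begin{equation}\label{defmat}
\begin{pmatrix}a&b\\-p^{-1}b^*&a^*\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop.su2}
\begin{enumerate}
\item If there is a graded algebra map $f:\cO(SU_p(2))\to\cO(S^2_q)$, then $p=q^l$ for an integer $l\geq1$.
\item If $f$ is a $*$-map, then $l$ is odd.
\item If $l\geq1$ is odd, there is a graded $*$-algebra map $\cO(SU_{q^l}(2))\to\cO(S^3_q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We filter by powers of the commutator ideal, as is done for isomorphisms in \cite{DA}. Put $\alpha=f(a)$ and reduce modulo $y$, which takes us to $\C[x^{\pm1}]$. The last two relations \eqref{su2} show that $\alpha$ becomes a unit, so $\alpha\equiv\lambda x^k$ with $\lambda\neq0$ and $k$ odd. The first two then give $f(b)\equiv f(b^*)\equiv0$.

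The elements $f(b)$ and $f(b^*)$ are not both zero, as $\alpha$ would then be an odd unit. Let $B$ be a non-zero one among $f(b+b^*)$ and $f(ib-ib^*)$. Write $B=y^jB_0$ with $j\geq1$ and $B_0\not\equiv0$. Cancelling $y^j$ in $\alpha B=pB\alpha$ and reducing modulo $y$ gives $p=q^{kj}$. In particular $k>0$.

(2) Now $B=B^*$, and we must show that $j$ is odd. We count the eigenvalues of $B$ in the representation \eqref{rep} in two ways. There $y$ is compact and $z_0$ is a compact perturbation of the backward shift. So $B$ is compact and $\alpha$ is Fredholm of index $k$. By \eqref{su2}, $f(bb^*)\leq p^2$ and $\alpha\alpha^*\geq1-p^2$. Hence $\dim\ker\alpha=k$.

The space $\ker\alpha$ is $B$-invariant. Let $k_+$ and $k_-$ be the numbers of positive and negative eigenvalues of $B$ on it, so that $k_++k_-\leq k$. The operator $\alpha$ maps the eigenspace $E_\mu$ of $B$ to $E_{\mu/p}$. As $B$ is bounded, for $\mu\neq0$ this gives
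\[
\dim E_\mu\leq\sum_{i\geq0}\dim(E_{\mu/p^i}\cap\ker\alpha).
\]
Consequently, for fixed $\eta>0$ and $N\to\infty$,
\begin{equation}\label{count}
\#\{\text{eigenvalues of $B$ that are }\geq\eta p^{N/k}\}\leq k_+N/k+O(1).
\end{equation}

Suppose that $j$ is even. Then $B=y^{j/2}Cy^{j/2}$, where $C\in\cO(S^2_q)$ is odd, self-adjoint and non-zero modulo $y$. Thus $C$ is a compact perturbation of a Toeplitz operator whose symbol $\sigma$ is a non-zero real trigonometric polynomial with $\sigma(-z)=-\sigma(z)$. Such a symbol is positive on exactly half of the circle.

Given $\delta>0$, choose $\eta>0$ so that $\{\sigma>2\eta\}$ has normalised measure greater than $\frac12-\delta$. Szeg\H{o}'s theorem \cite[Chapter~5]{GS} says that the eigenvalues of the $N\times N$ truncations of the Toeplitz operator are asymptotically distributed like the values of $\sigma$. The compact perturbation has norm at most $\eta$ on a subspace of finite codimension. So the span of the first $N$ basis vectors contains a subspace $L$ of dimension at least $(\frac12-\delta)N-O(1)$ on which $\pair{C\xi}{\xi}\geq\eta\|\xi\|^2$. On this span $y\geq q^N$, and hence
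\[
\pair{B\xi}{\xi}\geq\eta q^{jN}\|\xi\|^2=\eta p^{N/k}\|\xi\|^2\qquad\text{for }\xi\in y^{-j/2}L.
\]
The min-max principle and \eqref{count} give $k_+/k\geq\frac12-\delta$ for all $\delta>0$, so $k_+\geq k/2$. The same argument for $-B$ gives $k_-\geq k/2$. Since $k$ is odd, this contradicts $k_++k_-\leq k$.

(3) Let $g(c)=\prod_{j=1}^{(l-1)/2}(c-e^{2\pi ij/l})$, so that $(1-c)g(c)\bar g(c)=1-c^l$. Put
\[
a\longmapsto g(c_1)z_0,\qquad b\longmapsto z_1^{*l}.
\]
Both images are odd. The products $bb^*$, $aa^*$ and $a^*a$ go to $c_1^l$, $1-c_1^l$ and $1-q^{-2l}c_1^l$. The commutation relations in \eqref{su2} hold with $p=q^l$.
\end{proof}

\subsection{Prolongations to deformations of compact Lie groups}
Let $G$ be a compact connected Lie group with maximal torus $T$, character lattice $X$ and Weyl group $W$. Denote the simple roots, coroots and reflections by $\alpha_i$, $\alpha_i^\vee$, $s_i$. Fix $0<r<1$ and put $r_i=r^{d_i}$, where $d_i=(\alpha_i,\alpha_i)/2$ and short roots have $d_i=1$.

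Choose a finite cover $\tilde G=G^{sc}\times Z$ of $G$, with $G^{sc}$ simply connected and $Z$ a torus. Let $\tilde T$ be its maximal torus, $\tilde X\supseteq X$ its character lattice, and $\varpi_i\in\tilde X$ the fundamental weights. The Hopf $*$-algebra $H^{sc}=\cO(G^{sc}_r)$ is spanned by the matrix coefficients $c_{\xi,v}$ of the finite dimensional simple $U_r(\mathfrak g)$-modules $V(\lambda)$ of type~1. The algebra $\tilde H=H^{sc}\ot\cO(Z)$ is strongly $\tilde X$-graded by the weight of $v$, and
\[
H=\cO(G_r)=\bigoplus_{\mu\in X}\tilde H_\mu .
\]

An element $t\in T$ of order two defines a Hopf $*$-algebra map $\pi_t:H\to\cO(T)\to\cO(\Z_2)$. We call $\mu\in X$ even or odd according to whether $\mu(t)=1$ or $-1$. This is also the parity of $\tilde H_\mu$.

\begin{theorem}\label{thm.triv}
Let $m\geq2$, and consider the prolongation of $\cO(S^m_q)$ along $\pi_t$.
\begin{enumerate}
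\item If it is trivial, then $m\leq3$ and there is a simple root $\alpha_i$ such that $t=\alpha_i^\vee(-1)$ and $r_i=q^l$ for an integer $l\geq1$.
\item It is $*$-trivial if and only if these conditions hold with $l$ odd.
\end{enumerate}
\end{theorem}

We first recall the prime spectrum of the noetherian domain $H^{sc}$. For dominant $\lambda$, let $v_\lambda\in V(\lambda)$ be a highest and $v_{-\lambda}\in V(\lambda)^*$ a lowest weight vector. For $\mathbf w=(w_+,w_-)\in W\times W$, let $I_{\mathbf w}$ be the ideal generated by all $c_{\xi,v_{\pm\lambda}}$ such that $\xi$ vanishes on the Demazure module $U^+V(\lambda)_{w_+\lambda}$, respectively $U^-(V(\lambda)^*)_{-w_-\lambda}$. Let $\Spec_{\mathbf w}$ consist of the primes that contain $I_{\mathbf w}$ and none of the $c_{\xi,v_{\pm\lambda}}$ with $\xi$ dual to the weight vector of weight $\pm w_\pm\lambda$.

Statements (a)--(c) below are from \cite[Chapters~9 and 10]{Jos} and \cite{HLT}; see also the account in \cite[Sections~1 and 2]{Yak}. Statement (d) is \cite[Theorem~0.1]{GZ}.
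\begin{enumerate}
\item[(a)] The sets $\Spec_{\mathbf w}$ partition $\Spec H^{sc}$.
\item[(b)] The ideal $I_{\mathbf w}$ belongs to $\Spec_{\mathbf w}$, and it is the only member that is homogeneous for the bigrading by the weights of $\xi$ and $v$. If $\mathbf w\leq\mathbf w'$ in the Bruhat order, then $I_{\mathbf w'}\subseteq I_{\mathbf w}$. The quotient by $I_{(1,1)}$ is the coordinate algebra of the maximal torus.
\item[(c)] $\Spec_{\mathbf w}$ is homeomorphic to the spectrum of a Laurent polynomial ring in $\dim\ker(w_+-w_-)$ variables.
\item[(d)] $H^{sc}$ is catenary, and $\operatorname{ht}\pp+\GK H^{sc}/\pp=\GK H^{sc}$ for all primes $\pp$.
\end{enumerate}
By (b), a maximal Bruhat chain below $\mathbf w$ gives $\GK H^{sc}/I_{\mathbf w}\geq\ell(w_+)+\ell(w_-)+\rk G^{sc}$. Every prime between $I_{\mathbf w}$ and a member of $\Spec_{\mathbf w}$ lies in $\Spec_{\mathbf w}$. So (c) and (d) yield
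\begin{equation}\label{GK}
\GK H^{sc}/\pp\geq\ell(w_+)+\ell(w_-)+\rk(w_+-w_-)\qquad\text{for }\pp\in\Spec_{\mathbf w}.
\end{equation}

Let $\rho_i:\tilde H\to\cO(SU_{r_i}(2))$ and $\rho_T:\tilde H\to\cO(\tilde T)$ be the restriction maps. Following Soibelman \cite{Soi}, for $w=s_j$ or $w=s_js_k$ with $j\neq k$ define the $*$-algebra maps
\[
\Phi_{s_j}(h)=\rho_j(h_{(1)})\ot\rho_T(h_{(2)}),\qquad
\Phi_{s_js_k}(h)=\rho_j(h_{(1)})\ot\rho_k(h_{(2)})\ot\rho_T(h_{(3)}).
\]
Then
\begin{equation}\label{kernel}
\ker\Phi_w=I_{(w,w)}\ot\cO(Z).
\end{equation}
To see this, we may ignore $Z$. The kernel is prime, because the target is a domain. For a weight vector $v$, it contains $c_{\xi,v}$ exactly when $\xi$ vanishes on $U_jv$, respectively $U_jU_kv$, where $U_i\subseteq U_r(\mathfrak g)$ is the $i$-th copy of quantum $\mathfrak{sl}_2$. For $v=v_{\pm\lambda}$ these spaces are the Demazure modules of $w$, so the kernel lies in $\Spec_{(w,w)}$. It is the annihilator of $U_jU^0$, respectively $U_jU_kU^0$, where $U^0$ is the Cartan part. These spaces are $U^0$-bimodules, so the kernel is homogeneous and (b) applies.

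\begin{lemma}\label{lem.factor}
For $n=1,2$, every graded algebra map $f:H\to\cO(S^{2n}_q)$ factors through $\Phi_w|_H$ for some $w$ with $1\leq\ell(w)\leq n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.domain}, $\pp=\ker f$ is prime and $\GK H/\pp\leq2n$. Since $\tilde X/X$ is finite, $\tilde H/\tilde H\pp$ is a finitely generated right $H/\pp$-module. Let $J$ be its left annihilator in $\tilde H$. Then $\tilde H/J$ is a subquotient of a matrix algebra over $H/\pp$, so $\GK\tilde H/J\leq2n$. Moreover $J\cap H\subseteq\tilde H\pp\cap H=\pp$.

As $\tilde H$ is noetherian, $J$ contains a product of primes that contain $J$. One of them, say $\tilde\pp$, satisfies $\tilde\pp\cap H\subseteq\pp$. The ideal $\tilde\pp\cap H^{sc}$ is prime, because $\cO(Z)$ is central. If it lies in $\Spec_{\mathbf w}$, then $f$ vanishes on $(I_{\mathbf w}\ot\cO(Z))\cap H$, and \eqref{GK} gives
\begin{equation}\label{small}
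\ell(w_+)+\ell(w_-)+\rk(w_+-w_-)\leq2n.
\end{equation}

Choose an odd dominant $\lambda\in X$. Let $h_{ij}$ be the coefficients of $V(\lambda)$ in a weight basis that starts with $v_\lambda$. If $w_+=1$, then $f(h_{i1})=0$ for $i>1$, so $f(Sh_{11})f(h_{11})=1$. In a domain this makes $f(h_{11})$ a unit. It is odd, contrary to Corollary~\ref{cor.order}. Hence $w_+\neq1$, and the same argument with $v_{-\lambda}$ gives $w_-\neq1$.

If $w_+=w_-$, call this element $w$; its length is at most $n$ by \eqref{small}. Otherwise $n=2$, and $\{w_+,w_-\}$ is $\{s_j,s_k\}$ or $\{s_js_k,s_i\}$ with $j\neq k$. In the second case $i\in\{j,k\}$, since $\rk(s_is_js_k-1)=3$ for distinct $i,j,k$. In both cases put $w=s_js_k$. We always have $\mathbf w\leq(w,w)$, and the claim follows from (b) and \eqref{kernel}.
\end{proof}

Applied to a character of $H$, the first two paragraphs of this proof give $\mathbf w=(1,1)$. So every surjective Hopf algebra map $H\to\cO(\Z_2)$ is one of the $\pi_t$.

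The algebra $R=\Phi_w(\tilde H)$ is strongly $\tilde X$-graded by its last tensor factor. For $Y\subseteq\tilde X$ write $R_Y=\bigoplus_{\mu\in Y}R_\mu$, so that $\Phi_w(H)=R_X$. Let $a_i,b_i$ be the generators of the tensor factor $\cO(SU_{r_i}(2))$, and let $e^\mu\in\cO(\tilde T)$ be the character $\mu$. The $*$-algebra $R$ contains the following elements:
\begin{equation}\label{elements}
\begin{aligned}
&e^\mu&&\text{if $\pair{\mu}{\alpha_i^\vee}=0$ for all letters $s_i$ of $w$},\\
&a_je^{\varpi_j},\ \ b_j^*e^{\varpi_j}&&\text{if $s_j$ is the first letter of $w$},\\
&a_ke^{\varpi_k},\ \ b_ke^{\varpi_k-\alpha_k}&&\text{if $s_k$ is the last letter of $w$}.
\end{aligned}
\end{equation}
Indeed, use orthonormal weight bases that start with the highest weight vector. If $\mu$ is dominant and $\pair{\mu}{\alpha_i^\vee}=0$, then $\rho_i$ sends the first row and column of the matrix of $V(\mu)$ to those of the identity matrix. This gives the first line for dominant $\mu$, and the general case follows by taking adjoints and products. It also shows that, up to scalars, the second line comes from the first column of the matrix of $V(\varpi_j)$, and the third from the first row of that of $V(\varpi_k)$.

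Note that the relations \eqref{su2} are preserved when $a$ and $b$ are multiplied by central unitaries, such as the $e^\mu$.

\begin{lemma}\label{lem.one}
Suppose that a graded algebra map $f:H\to\cO(S^m_q)$, $m\geq2$, factors through $\Phi_{s_i}$. Then $t=\alpha_i^\vee(-1)$, and there is a graded algebra map $\cO(SU_{r_i}(2))\to\cO(S^m_q)$, which is a $*$-map if $f$ is.
\end{lemma}

\begin{proof}
View $f$ as a map on $R_X$. By \eqref{elements} and the absence of odd units, every $\mu\in X$ with $\pair{\mu}{\alpha_i^\vee}=0$ is even. So the parity of $\mu$ depends only on $\pair{\mu}{\alpha_i^\vee}$, which ranges over $\Z$ or over $2\Z$.

In the first case $t=\alpha_i^\vee(-1)$. Choose $\lambda\in X$ with $\pair{\lambda}{\alpha_i^\vee}=1$, and compose $f$ with the graded $*$-algebra map $a\mapsto a_ie^\lambda$, $b\mapsto b_ie^{-\lambda}$.

We show that the second case cannot occur, for which we may assume $m=2$. Here $\alpha_i$ is odd. Put $p=r_i$ and consider the elements $h=a_i^2e^{\alpha_i}$, $g=b_i^{*2}e^{\alpha_i}$ and $c=b_ib_i^*$ of $R_X$. The first two are odd, the third is even, and
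\begin{gather*}
gc=cg,\qquad gg^*=c^2,\qquad hg=p^4gh,\qquad hc=p^4ch,\\
hh^*=(1-c)(1-p^2c),\qquad h^*h=(1-p^{-2}c)(1-p^{-4}c).
\end{gather*}
The last two polynomials are coprime, so $f(h)\neq0$. As $f(h)$ is not a unit, $f(c)\neq0$, and hence $f(g)\neq0$. Let $\mathbf h,\mathbf g,\mathbf c\in\Z^2$ be the leading exponents of these three images. The commutation relations give
\[
\det(\mathbf g,\mathbf c)=0,\qquad \det(\mathbf h,\mathbf g)=\det(\mathbf h,\mathbf c)\neq0.
\]
Thus $\mathbf g=\mathbf c$, which is impossible for elements of opposite parity.
\end{proof}

\begin{lemma}\label{lem.two}
No graded algebra map $H\to\cO(S^4_q)$ factors through $\Phi_{s_js_k}$.
\end{lemma}

\begin{proof}
Let $X_0\subseteq X$ be the lattice of even weights. Consider the additive map
\[
\chi:\Z[\tilde X/X_0]\longrightarrow K_0(R_{X_0}),\qquad e^\mu\longmapsto[R_{\mu+X_0}].
\]
Let $M$ be an invertible matrix over $R$ whose $(i,i')$ entry has degree $\nu_{i'}-\mu_i$. For each $\lambda\in\tilde X$, right multiplication by $M$ is an isomorphism $\bigoplus_iR_{\lambda+\mu_i+X_0}\simeq\bigoplus_iR_{\lambda+\nu_i+X_0}$. So $\chi$ vanishes on the ideal generated by $\sum e^{\mu_i}-\sum e^{\nu_i}$. For the matrix \eqref{defmat} with $a$ and $b$ of degrees $\mu$ and $\nu$, this generator is $(1-e^\mu)(1-e^\nu)$.

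By \eqref{elements}, $\chi$ therefore factors through the quotient ring $\Lambda$ of $\Z[\tilde X/X_0]$ defined by
\begin{gather*}
e^\mu=1\quad\text{if }\pair{\mu}{\alpha_j^\vee}=\pair{\mu}{\alpha_k^\vee}=0,\\
(1-e^{\varpi_j})^2=0,\qquad(1-e^{\varpi_k})(1-e^{\varpi_k-\alpha_k})=0.
\end{gather*}
(Classically, these are the relations in the $K$-theory of a Bott--Samelson surface.) Put $\xi=1-e^{\varpi_j}$, $\eta=1-e^{\varpi_k}$ and $\kappa=\pair{\alpha_k}{\alpha_j^\vee}$. In $\Lambda$ we have $\xi^2=0$ and $e^{\varpi_k-\alpha_k}=e^{-\varpi_k}(1+\kappa\xi)$, so the last relation reads $\eta^2=-\kappa\xi\eta$. The ideal $(\xi,\eta)$ thus has cube zero. Writing $\lambda_i=\pair{\lambda}{\alpha_i^\vee}$, we have $1-e^\lambda\equiv\lambda_j\xi+\lambda_k\eta$ modulo its square. Hence
\begin{equation}\label{square}
(1-e^\lambda)^2=(2\lambda_j\lambda_k-\kappa\lambda_k^2)\,\xi\eta.
\end{equation}

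We claim that \eqref{square} vanishes for some odd $\lambda\in X$. If $\alpha_k$ is odd, take $\lambda=\alpha_k$, for which $\lambda_j=\kappa$ and $\lambda_k=2$. If $\alpha_k$ is even, then $1-e^{\alpha_k}=0$ in $\Lambda$. Multiplying this by $\xi$ and by $\eta$ gives $2\xi\eta=\kappa\xi\eta=0$, so any odd $\lambda$ will do.

Since $2\lambda\in X_0$, we obtain $2(1-e^\lambda)=(1-e^\lambda)^2=0$. Thus $2[R_{\lambda+X_0}]=2[R_{X_0}]$. A graded algebra map $R_X\to A=\cO(S^4_q)$ would then give $2[A_1]=2[A_0]$ in $K_0(A_0)$. This contradicts Corollary~\ref{cor.order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.triv}]
Let $f:H\to\cO(S^m_q)$ be a graded algebra map, and compose it with the quotient map onto $\cO(S^2_q)$. By Lemmas~\ref{lem.factor} and \ref{lem.one}, $t=\alpha_i^\vee(-1)$ for some $i$ and there is a graded algebra map $\cO(SU_{r_i}(2))\to\cO(S^2_q)$. Proposition~\ref{prop.su2} gives $r_i=q^l$, with $l$ odd if $f$ is a $*$-map.

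If $m\geq4$, compose $f$ with the quotient map onto $\cO(S^4_q)$ instead. The result factors through some $\Phi_w$ with $\ell(w)\in\{1,2\}$. Length one is excluded by Lemma~\ref{lem.one} and Corollary~\ref{cor.cleft}, and length two by Lemma~\ref{lem.two}. Hence $m\leq3$.

Conversely, if $t=\alpha_i^\vee(-1)$, then $\rho_i|_H$ is a graded $*$-algebra map. If $r_i$ is an odd power of $q$, Proposition~\ref{prop.su2}(3) continues it to $\cO(S^3_q)$, and from there to $\cO(S^2_q)$.
\end{proof}

\begin{corollary}\label{cor.ADE}
Let $G$ be simply laced, $r=q$ and $m\geq2$. The prolongation along $\pi_t$ is trivial if and only if $m\leq3$ and $t=\alpha_i^\vee(-1)$ for a simple root $\alpha_i$. For $SU_q(N)$ and $U_q(N)$, the condition on $t$ says that exactly two of its diagonal entries are $-1$ and that they are adjacent.
\end{corollary}

Together with Corollary~\ref{cor.cleft}, this separates cleftness from triviality in every dimension. For $n\geq2$, the prolongation to $SU_q(2^n)$ along $t=-1$ is cleft but non-trivial whenever $2\leq m\leq2n+1$. For $SU_q(3)$ and $m=2,3$, the elements $\operatorname{diag}(-1,-1,1)$ and $\operatorname{diag}(-1,1,-1)$ are conjugate in $SU(3)$ and both give cleft bundles, but only the first gives a trivial one.

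\begin{remark}\label{rem.open}
Two questions about triviality are not settled here. First, we do not know whether Proposition~\ref{prop.su2}(2) holds for algebra maps that do not preserve the involution. This is the only gap between parts (1) and (2) of Theorem~\ref{thm.triv}. For $r=q$ it concerns only $m=2,3$ and long simple roots in types $B$, $C$ and $F_4$. Second, we do not know whether some Hopf algebra outside the classes of this section gives a trivial prolongation along a surjective $\pi$ for some $m\geq4$.
\end{remark}

\end{document}
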